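# Quasiattractors of zero area and full dimension in coupled dielectric cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the size of the quasiattractor in the ray dynamics of two identical dielectric disks with a deterministic selection rule. For every interdisk distance and every sufficiently large refractive index, we prove that almost all rays of the open region converge to a chaotic set of zero area and Hausdorff dimension two. This quasiattractor is therefore not a fat fractal, and no islands survive. The effective area occupied by a trapped ensemble after $k$ passages is of exact order $1/k$. The results follow from a combined sawtooth-exchange map, to which the ray dynamics reduces without approximation.

## I. INTRODUCTION

The size of an attractor in a two-dimensional phase space can be measured by its area or by its dimension. A fractal of positive area is called fat, and it has dimension two. The converse fails: a set of dimension two can have zero area. At finite resolution the two cases are hard to tell apart.

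A map assembled from area-preserving pieces can have attracting sets if the images of the pieces overlap. Such quasiattractors were reported in a model of a relaxation oscillator [1]. For a class of parabolic torus maps they are known to have positive area [2]. Under general conditions, a piecewise area-preserving map is almost everywhere invertible on its maximal invariant set [3], but this leaves the area of the set undecided.

In optics, Ryu and Hentschel introduced a ray model with deterministic selection rule (RMDS) for coupled dielectric disks and found attractors in it [4]. Ryu, Hentschel, and Kim [5] derived the corresponding two-disk map (TDM) and observed numerically that rays converge to islands or to a fractal. They explained this with a combined standard-linear map, whose chaotic quasiattractors they described as fat fractals. These works neither prove the convergence nor determine the area or dimension of the optical quasiattractor.

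The closest rigorous result is due to Persson [6]. Using Tsujii's idea of transversality between unstable curves [7], he expressed the dimension of noninvertible piecewise hyperbolic attractors through their Lyapunov exponents. His formula gives two in the area-preserving case. It does not decide the area, and it assumes branches that are smooth up to their boundary, which fails in the TDM at the critical angle.

In this paper we prove global convergence and determine both area and dimension for the TDM at large refractive index. We use the transversality idea of Refs. [6,7], Córdoba's $L^2$ method for Kakeya sets [8], and weighted families of curves as in the theory of billiards [9]. Overlaps are also known to force zero measure in certain self-similar families, for almost every parameter [10]. Here we construct the required overlap explicitly, so that no parameters have to be excluded.

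Section II treats a model map. In Sec. III we show that almost every ray enters a region where the TDM reduces exactly to this map. Section IV summarizes the results and their limits.

## II. ORIGIN OF COMPLETE PHASE-SPACE COLLAPSE

### A. Case study: Combined sawtooth-exchange mapping

On the rectangle $Q=(0,1.1)\times(0,1.2)$ we consider $T=J\circ S$, where

$$
S(x,v)=(x,u),\quad u=f(x)-v \pmod 1,\qquad J(x,u)=\big(X(x,u),V(x,u)\big). \tag{1}
$$

We take $0<u<1$ and discard the null set of orbits that meet $u=0$. The map contains a large parameter $K$. All constants in the symbols $O(\cdot)$ are bounded in terms of a fixed number $C_0\ge1$. We make three assumptions.

**(H1)** The function $f$ is continuous on $[0,2]$ and $C^2$ on $(0,2]$, with

$$
f'=\tfrac12Kx^{-1/2}[1+O(1/K)],\qquad f''=-\tfrac14Kx^{-3/2}[1+O(1/K)].
$$

**(H2)** On $[0,2]^2$, $J$ differs from the exchange $(x,u)\mapsto(u,x)$ by $O(K^{-2})$ in the $C^2$ norm. It has Jacobian $-1$, satisfies $J\circ J=\mathrm{id}$ where defined, and obeys $X(x,0)=V(0,u)=0$.

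**(H3)** The edge function $\ell(x)=X(x,1)$ satisfies $|\ell'|\ge1/(C_0K^4)$.

By (H2), $T$ maps $Q$ into itself. All orbits therefore approach the quasiattractor

$$
\mathcal A=\bigcap_{k\ge0}\overline{T^kQ}.
$$

Let $P$ be the operator that transports densities, so that $Pg(z)$ is the sum of $g$ over the preimages of $z$. Put $g_k=P^k1_Q$. We write $|\cdot|$ for length or area. The letters $c,C$ denote positive constants that may depend on the map.

**Theorem 1.** *If $K$ is sufficiently large in terms of $C_0$, then:*

*(a) $|\mathcal A|=0$.*

*(b) $ck\le\int g_k^2\le Ck$ and $|T^kQ|\ge c/k$ for all $k\ge1$.*

*(c) Every closed set that attracts a subset of $Q$ of positive area, in particular $\mathcal A$, has Hausdorff dimension two. For small $\varepsilon$ it meets at least $c\,\varepsilon^{-2}|\log\varepsilon|^{-3}$ squares of a grid of side $\varepsilon$.*

The rest of this section proves the theorem.

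### B. Stretching and cutting of curves

By a *curve* we mean a graph $v=\gamma(x)$ in $Q$, over an interval $I_\gamma$, with $|\gamma'|,|\gamma''|\le1$. The points where $f-\gamma$ is an integer cut it into *branches*. A bar denotes the image under $T$. Along a branch, the stretching factor $\lambda=d\bar x/dx$ satisfies

$$
\lambda=X_x+X_u(f'-\gamma')=\frac{K}{2\sqrt x}[1+O(1/K)]\ge\frac K3,\qquad
\lambda'=-\frac{K}{4x^{3/2}}[1+O(1/K)]. \tag{2}
$$

In $\lambda'$, the terms with second derivatives of $X$ are $O(1/x)$ and have been absorbed in the error.

From $V(0,u)=0$ we get $V_u=O(x/K^2)$. Hence $\bar v=x[1+O(K^{-2})]$, $d\bar v/dx=1+O(1/K)$, and $d^2\bar v/dx^2=O(1/x)$. The image of a branch is thus again a curve, with

$$
\bar\gamma'=\frac{2\sqrt{\bar\gamma}}{K}[1+O(1/K)],\qquad \bar\gamma''=O(K^{-2}). \tag{3}
$$

The slope of an image curve grows with its height. For two image curves $\alpha,\beta$, Eq. (3) and $\sqrt\alpha+\sqrt\beta<2.2$ give the transversality estimate

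$$
(\alpha-\beta)'\ge\frac1{3K}\qquad\text{wherever }\alpha-\beta\ge\tfrac12 . \tag{4}
$$

In particular, the set where $\alpha-\beta\ge\frac12$ is a single interval.

Let $[\gamma]$ be the measure $dx$ carried by the graph of $\gamma$. A *bundle* is a superposition $\int[\gamma]\,d\nu(\gamma)$, where $\nu$ is a finite positive measure on curves. Its mass is $M=\int|I_\gamma|\,d\nu$ and its weight is $Z=\int d\nu$.

The image of a branch carries the density $1/\lambda$, which by Eq. (2) is monotone and at most $3/K$. Writing $1/\lambda=\int_0^{3/K}1_{\{1/\lambda>t\}}dt$ represents it as a bundle of weight at most $3/K$. By (H1), a curve has at most $2+2K\sqrt{|I_\gamma|}$ branches. Its image therefore has weight at most

$$
6/K+6\sqrt{|I_\gamma|}\le\tfrac12+36|I_\gamma|.
$$

Mass is conserved, so after $k$ steps

$$
Z_k\le2^{-k}Z_0+72M. \tag{5}
$$

We call a bundle *regular* if $Z\le100M$. Every bundle eventually becomes regular. The density $1_Q$ is a bundle of horizontal segments with $Z_0<M$, so every $g_k$ is the density of a regular bundle.

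### C. Origin of the vanishing area

Two distinct points of $Q$ have the same image exactly when they are of the form $(x,v)$ and $(x,v+1)$. For bounded $g$, extended by zero outside $Q$, it follows that

$$
\int(Pg)^2=\int g^2+2\Omega(g),\qquad \Omega(g)=\iint g(x,v)\,g(x,v+1)\,dx\,dv. \tag{6}
$$

The overlap $\Omega(g)$ is the limit as $\delta\to0$ of

$$
\Omega_\delta(g)=\frac1{2\delta}\iiint_{|w-v-1|<\delta}g(x,v)\,g(x,w)\,dv\,dw\,dx .
$$

If $g$ is the density of a bundle, then

$$
\Omega_\delta(g)=\frac1{2\delta}\iint\big|\{x:|\alpha(x)-\beta(x)-1|<\delta\}\big|\,d\nu(\alpha)\,d\nu(\beta). \tag{7}
$$

For a bundle of image curves, Eqs. (4) and (7) give

$$
\Omega(g)\le3KZ^2. \tag{8}
$$

The main step is a bound in the opposite direction, which says that overlaps cannot be avoided.

**Lemma.** *Put $\delta_0=1/(30C_0K^4)$. If $g$ is the density of a regular bundle of mass $M$, then*

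$$
\Omega_\delta(P^4g)\ge cM^2\qquad\text{for all }0<\delta\le\delta_0. \tag{9}
$$

*Proof.* We say that a curve $\gamma$ *yields* $\tilde\gamma$ if the image of $[\gamma]$ is at least $c[\tilde\gamma]$, with $c$ independent of $\gamma$. By Eq. (2), this holds for the image of any piece of a branch that keeps a fixed distance from $x=0$.

Each branch has length at most $3/K$. A branch $(y_-,y_+)$ is *complete* if $u$ runs through all of $(0,1)$ on it. We call its image a *full* curve. This curve lies over $(0,\ell(y_+))$ and rises from height $y_-+O(K^{-2})$ to height $y_++O(K^{-2})$.

Fix a small $\eta>0$ depending only on $C_0$, and take $K$ large compared with $1/\eta$. The $O(\cdot)$ constants below do not depend on $\eta$. With braces denoting fractional parts, we choose $x_*\in[0.23,0.77]$ such that

$$
y_A=\{f(\ell(x_*))-x_*\},\qquad y_B=\{f(0)-x_*+\sqrt\eta/K\}
$$

both lie in $[0.01,0.99]$ and $\pm(y_A-x_*)\ge0.1$. Here $\pm$ is the sign of $\ell'$.

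To see that this is possible, solve $2x_0\pm0.15\equiv f(1) \pmod 1$ with $x_0\in[\frac14,\frac34]$. Since $f(\ell(x_*))=f(1)+O(1/K)$, the conditions on $y_A$ hold whenever $|x_*-x_0|\le0.02$. Over this range $y_B$ sweeps an arc of length $0.04$, so its condition can also be met.

We now follow an arbitrary curve with $|I_\gamma|\ge1/200$ through four iterations.

*First iteration.* The right half of the curve contains a complete branch, so it yields a full curve.

*Second iteration.* A full curve has a complete branch within $O(1/K)$ of any point of $[\eta,1-\eta]$. It therefore yields a full curve whose height is within $2\eta$ of any prescribed number modulo one. We take two such curves, prescribing $f(y_A)$ for one and $f(y_B)$ for the other.

*Third iteration.* The first curve is cut at a point $y$ with $|y-y_A|\le6\eta/K$. The complete branch to the left of $y$ yields a curve $\gamma_A$ over $(0,\ell(y))$, whose right end has height $y_A+O(\eta/K)$. The second curve is similarly cut near $y_B$. The branch to the right of that cut yields a full curve $\gamma_B$, whose left end has height $y_B+O(\eta/K)$.

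*Fourth iteration.* Let $\alpha$ be the image of the last branch of $\gamma_A$. We have $0<\ell(y)-\ell(x_*)=O(K^{-2})$, and at $x=\ell(x_*)$ the choice of $y_A$ gives $u=x_*+O(\eta/K)$. From there to the right end, $u$ increases only by $O(1/K)$, so this point lies on the last branch.

Because $J$ is an involution, the point of $\alpha$ that comes from abscissa $x$ satisfies $X(\bar x,\alpha(\bar x))=x$. Comparing this with $X(\bar x,1)=\ell(\bar x)$ gives

$$
\alpha(\bar x)-1=[x-\ell(\bar x)]\,[1+O(K^{-2})].
$$

At $x=\ell(x_*)$ we obtain $\bar x=x_*+O(\eta/K)$ and $\alpha-1=O(K^{-3})$. At the right end, $x=\ell(y)$ and $\bar x=x_*+O(1/K)$, so (H3) gives $\alpha-1>2\delta_0$. By Eq. (3), $\alpha'\ge1/K$. Hence $\alpha-1$ runs from $-2\delta_0$ to $2\delta_0$ inside a window

$$
|\bar x-x_*|\le C_1\eta/K,
$$

where $C_1$ depends only on $C_0$.

Let $\beta$ be the image of the first branch of $\gamma_B$. It starts at $\bar x_0=x_*-\sqrt\eta/K+O(\eta/K)$. Integrating Eq. (2) gives

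$$
\beta(\bar x)=(\bar x-\bar x_0)^2K^{-2}[1+O(1/K)].
$$

For small $\eta$, the difference $\bar x-\bar x_0$ lies between $\sqrt\eta/(2K)$ and $2\sqrt\eta/K$ throughout the window. There we have

$$
\eta/(5K^4)\le\beta\le5\eta/K^4\le\delta_0.
$$

The lower bound shows that this piece of $\beta$ is yielded by $\gamma_B$. The upper bound shows that $\alpha-\beta-1$ passes through all of $(-\delta_0,\delta_0)$. Its slope is at most $2$ in modulus, so the set in Eq. (7) has length at least $\delta$.

The window does not depend on the initial curve. The last conclusion therefore also holds when $\alpha$ and $\beta$ descend from different curves. In a regular bundle, curves shorter than $1/200$ carry mass at most $M/2$, so the remaining curves have weight at least $M/3$. Integrating over pairs of them proves Eq. (9). ∎

Equations (5), (8), and (9) give $c\le\Omega(g_k)\le C$ for $k\ge4$. Summing Eq. (6) shows that $ck\le\int g_k^2\le Ck$. The Cauchy–Schwarz inequality $|Q|^2\le|T^kQ|\int g_k^2$ then completes part (b).

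For part (a), note that $T$ consists of finitely many area-preserving pieces. Each extends continuously to its boundary, and these boundaries and their images are null sets. Thus $P1_{\overline{T^kQ}}\ge1_{\overline{T^{k+1}Q}}$ almost everywhere, and in the limit $P1_{\mathcal A}\ge1_{\mathcal A}$. Both sides have the same integral, so $P1_{\mathcal A}=1_{\mathcal A}$ (compare Ref. [3]). By Eq. (6), $\Omega(1_{\mathcal A})=0$.

Suppose that $|\mathcal A|>0$. Approximate $1_{\mathcal A}$ within $\epsilon$ in $L^1$ by the indicator $\tilde g$ of a finite union of rectangles in $Q$. This is a bundle of horizontal segments. For large $k$, Eqs. (5) and (9) show that $g=P^k\tilde g$ satisfies

$$
\Omega_\delta(g)\ge c(|\mathcal A|-\epsilon)^2,\qquad \int g(x,v)\,dv\le Z\le100|Q|.
$$

Invariance of $1_{\mathcal A}$ gives $\|g-1_{\mathcal A}\|_1\le\epsilon$, and hence $|\Omega_\delta(g)-\Omega_\delta(1_{\mathcal A})|\le C\epsilon/\delta$. Letting first $\epsilon\to0$ and then $\delta\to0$, we obtain $\Omega(1_{\mathcal A})\ge c|\mathcal A|^2>0$. This contradiction proves part (a).

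### D. Dimension of the quasiattractor

For $0<\sigma\le\frac12$ and $s=1-\sigma$, define the vertical energy

$$
E(g)=\iiint\frac{g(x,v)\,g(x,w)}{|v-w|^s}\,dv\,dw\,dx .
$$

We show that the density of a bundle of image curves satisfies

$$
E(Pg)\le e^{-\sigma}E(g)+C\sigma^{-2}Z^2, \tag{10}
$$

with $C$ independent of $\sigma$.

A pair of curves $\alpha,\beta$ contributes $\int|\alpha-\beta|^{-s}dx$ to $E(g)$. Its contribution to $E(Pg)$ is

$$
\int_{I_\alpha}dx\sum_t\frac{|\bar v-\bar w|^{-s}}{\lambda_\beta(t)} . \tag{11}
$$

Here $(\bar x,\bar v)=T(x,\alpha(x))$, and the sum runs over those $t\in I_\beta$ whose image $T(t,\beta(t))=(\bar x,\bar w)$ has the same abscissa. Each branch of $\beta$ contains at most one such $t$. There are thus at most $3K$ terms, and $\sum_t1/\lambda_\beta(t)\le9$.

The map $J$ sends the vertical segment joining the two image points to a graph $u=\omega(r)$ over the interval between $x$ and $t$. On it, $\omega'=-X_x/X_u$, and $\omega',\omega''=O(K^{-2})$. Since the Jacobian of $J$ is $-1$,

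$$
|\bar v-\bar w|=\left|\int_x^t\frac{dr}{X_u(r,\omega(r))}\right|\ge\tfrac12|x-t|. \tag{12}
$$

Let $\kappa$ be a small constant multiple of $\sigma$. First consider the terms with $|x-t|\ge\kappa x$ or $x\notin I_\beta$. For them, $|x-t|\ge\min\{\kappa x,\operatorname{dist}(x,\partial I_\beta)\}$. By Eq. (12), they contribute at most $C/(\kappa\sigma)\le C\sigma^{-2}$ to Eq. (11).

For the remaining terms, $G=f-\beta-\omega$ is defined between $x$ and $t$. Equation (1) gives

$$
G(x)-G(t)=\alpha(x)-\beta(x)-i,
$$

where the integer $i$ is different for different branches of $\beta$. At $r=t$ we have $X_uG'=\lambda_\beta(t)$. Between $x$ and $t$, both $G'$ and $X_u$ vary by a factor $1+O(\kappa)$, because $G''/G'=O(1/r)$. Equation (12) therefore gives

$$
|\alpha(x)-\beta(x)-i|\le[1+O(\kappa)]\,\lambda_\beta(t)\,|\bar v-\bar w|.
$$

The corresponding term of Eq. (11) is at most

$$
[1+O(\kappa)]\,(3/K)^{\sigma}\,|\alpha-\beta-i|^{-s}\le e^{-\sigma}|\alpha-\beta-i|^{-s},
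$$

provided $K\ge3e^2$ and $\kappa/\sigma$ is small enough.

The terms with $i=0$ give at most $e^{-\sigma}E(g)$. For $i\ne0$, either $|\alpha-\beta-i|\ge\frac12$, or $i=\pm1$ and Eq. (4) applies. These terms integrate to at most $C/\sigma$ for each pair of curves. This proves Eq. (10).

Since $g_1\le2$, we have $E(g_1)\le C/\sigma$. Iterating Eq. (10) gives $E(g_k)\le C\sigma^{-3}$ for all $k\ge1$. For the squares $\square$ of a grid of side $\varepsilon$, the Cauchy–Schwarz inequality in $x$ yields

$$
\sum_\square\Big(\int_\square g_k\Big)^2\le\varepsilon^{1+s}E(g_k)\le C\varepsilon^2|\log\varepsilon|^3,
$$

where we have chosen $\sigma=1/|\log\varepsilon|$.

Now let a closed set $F$ attract a set $B\subset Q$ of positive area. Any weak limit $\mu$ of $P^k1_B\le g_k$ has mass $|B|$ and is supported in $F$. Points closer than $\varepsilon$ lie in equal or adjacent squares, so

$$
(\mu\times\mu)\{|z-z'|<\varepsilon\}\le C\varepsilon^2|\log\varepsilon|^3. \tag{13}
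$$

Hence $\iint|z-z'|^{-a}d\mu\,d\mu$ is finite for every $a<2$. A set carrying a nonzero measure for which this integral is finite has Hausdorff dimension at least $a$ [11]. Thus $F$ has dimension two. If $F$ meets $N$ squares, then $|B|^2\le N\sum_\square\mu(\square)^2$, and Eq. (13) gives the stated bound on $N$. This completes the proof of Theorem 1.

## III. CHAOTIC QUASIATTRACTOR IN COUPLED DIELECTRIC CAVITIES

We now turn to the optical system. We first sum the internal reflections in closed form, then show that almost every ray is trapped, and finally identify the trapped dynamics with Eq. (1).

### A. System, selection rule, and passage mapping

Consider two disks of unit radius and refractive index $n$, separated by a gap $D>0$. Their centers are at distance $d=2+D$. In the RMDS, a ray that hits the boundary from inside is transmitted into the other disk if its refracted continuation meets that disk. Otherwise it is reflected.

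As in Ref. [5], we identify the two disks by reflection and use the polar angle $\phi$ and the angle of incidence $\theta$. Our Poincaré surface of section (PSOS) records the hits from inside. The open region is $|\theta|<\theta_c=\arcsin(1/n)$. We put $p=n\sin\theta$ and write $\theta(p)=\arcsin(p/n)$.

A chord inside a disk preserves $p$ and advances $\phi$ by $\pi-2\theta$. A ray refracted at $\phi$ makes the angle $\psi=\phi+\arcsin p$ with the line of centers. Its impact parameter relative to the other disk is $d\sin\psi-p$. It is therefore transmitted exactly when, modulo $2\pi$,

$$
\psi_-(p)<\psi<\psi_+(p),\qquad \psi_\pm(p)=\arcsin\frac{p\pm1}{d}. \tag{14}
$$

A ray that arrives at a disk with impact parameter $p$ and direction $\psi$ also satisfies Eq. (14), and it enters at $\phi=\arcsin p-\psi$. These rules constitute the TDM. Each of its pieces preserves $d\phi\,dp$, so preimages of null sets are null. We discard the null set of rays that become tangent to a disk.

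A *passage* leads from one arrival $(p,\psi)$ to the next arrival $(\bar p,\bar\psi)$. We assume from now on that

$$
4d\,\theta_c<\frac{d-2}{d-1}. \tag{15}
$$

This implies $n>23$, $4\theta_c<1/d$, and $2-4/n>4/d$. By the mirror symmetry $(p,\psi)\to(-p,-\psi)$ we may take $p\ge0$.

At the $m$th hit after entry, the refracted ray would have the direction

$$
\chi_m=2\arcsin p-\psi+m(\pi-2\theta).
$$

We claim that the passage is given by

$$
\bar\psi=2\arcsin p-\psi-4j\theta(p),\qquad \bar p=d\sin\bar\psi-p, \tag{16}
$$

where $j$ is the smallest positive integer for which $\bar\psi<\psi_+(p)$.

To prove this, note that $d^2-(1+r)^2\ge2(1-r^2)$ for $|r|\le1$. Hence

$$
\psi_++\psi_-=\int_{-p}^{p}\frac{dr}{\sqrt{d^2-(1+r)^2}}\le\sqrt2\,\arcsin p .
$$

Convexity of the arcsine gives $4\theta\le(4/n)\arcsin p$. Together these inequalities imply $\chi_0-4\theta>\psi_-$. The directions at even hits then decrease in steps of $4\theta$. They cannot jump over the window (14), whose width is at least $2/d$, so they first enter it at $m=2j$. For $p=0$ this happens at $j=1$.

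At an earlier odd hit, the direction modulo $2\pi$ lies between $\bar\psi+\pi$ and $\chi_0+\pi$. The first of these exceeds $\psi_+$. The second is less than $\psi_-+2\pi$, because $\arcsin p+\arcsin[(1-p)/d]\le\pi/2$. No such hit is transmitted, and Eq. (16) follows.

### B. Trapping near the inner tangents

We show that, under condition (15), *almost every ray of the open region eventually satisfies $1-|p|\le4d\theta_c$ at all arrivals, with $p$ of constant sign.* Such a ray travels between the disks close to their two inner common tangents, along a figure eight.

For almost every $\theta$, the rotation inside a disk is irrational. Almost every ray is therefore transmitted at least once, after which Eq. (16) applies.

Call a passage with $p>0$ *slow* if $\chi_0\ge\psi_+(p)$, and use the mirrored definition for $p<0$. Every passage with $j\ge2$ is slow. So is every passage with $p>1/(d-1)$, since then $\arcsin p>\psi_+(p)>\psi$.

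In a slow passage we have $\psi_+-4\theta\le\bar\psi<\psi_+$, and thus

$$
1-\bar p=d(\sin\psi_+-\sin\bar\psi)\le4d\theta_c<1-\frac1{d-1}. \tag{17}
$$

The next passage is therefore slow as well, and the ray is trapped.

It remains to consider rays that never make a slow passage. They have $j=1$ throughout, so their successive arrivals obey

$$
\psi_{k+1}+\psi_k=2\arcsin p_k-4\theta(p_k),\qquad p_{k+1}+p_k=d\sin\psi_{k+1}.
$$

Let $p_\infty=\limsup|p_k|$ and $\psi_\infty=\limsup|\psi_k|$. The two equations give

$$
\Big(2-\frac4n\Big)\arcsin p_\infty\le2\psi_\infty\le2\arcsin\frac{2p_\infty}{d}\le\frac4d\arcsin p_\infty .
$$

Since $2-4/n>4/d$, this forces $p_\infty=\psi_\infty=0$. The ray converges to the bouncing-ball orbit $(0,0)$.

The linearization of Eq. (16) at this orbit has determinant $1$ and trace $d(2-4/n)-2>2$, so the orbit is a saddle. The rays converging to it lie on preimages of its local stable curve and form a null set. This proves the trapping statement.

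### C. The quasiattractor of the two-disk map

Put $b=\sqrt{d^2-4}$ and $K=\sqrt{2bn}$. Near $p=1$ we introduce the coordinates

$$
x=\frac{n^2}{4b}\int_p^1\theta(q)\,dq,\qquad v=\frac{\psi_+(p)-\psi}{4\theta(p)}. \tag{18}
$$

The area element $dx\,dv$ is a constant multiple of $dp\,d\psi$. For a slow passage, the first equation of (16) becomes exactly the sawtooth map $S$, with

$$
u=\frac{\psi_+(p)-\bar\psi}{4\theta(p)},\qquad f=\frac{\psi_+(p)-\arcsin p}{2\theta(p)}. \tag{19}
$$

The reduction modulo one is the selection rule: the integer that is added is half the number of chords. The second equation of (16) is the involution $(p,\bar\psi)\mapsto(d\sin\bar\psi-p,\bar\psi)$. Written in the coordinates (18), it defines $J$.

We verify (H1)–(H3) in the Appendix, with $C_0$ depending only on $D$. The estimate for $J$ given there holds on any fixed bounded range of $x$. By Eq. (17), $x$ is bounded in terms of $D$ for trapped rays, so for large $n$ they lie in $Q$ after two further passages. We arrive at the main result.

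**Theorem 2.** *For every $D>0$ there is $n_0(D)$ such that the following holds for all $n\ge n_0(D)$.*

*(a) Almost every ray of the open region converges to a compact set $\Gamma$ of zero area in the PSOS.*

*(b) The open region carries no invariant probability density, and hence no islands. The area of its $k$th image tends to zero.*

*(c) Every closed set that attracts a positive area of rays from the open region, in particular $\Gamma$, has Hausdorff dimension two.*

*(d) Almost every ray of the open region enters $Q$ or its mirror image, where each passage stretches unstable curves by at least $\sqrt{2bn}/3$. For an ensemble initially uniform on $Q$, the effective area $(\int g_k)^2/\int g_k^2$ after $k\ge1$ passages lies between $c/k$ and $C/k$.*

*Proof.* Part (d) follows from Sec. III B, Eq. (2), and Theorem 1(b).

Let $H_m$ send an arrival $(p,\psi)$ to the point $(\chi_m-\arcsin p,\ \theta(p))$ of the PSOS. This map is continuous on $\overline Q$ and a diffeomorphism for $x>0$. Only finitely many values of $j$ occur on $Q$. Let $Q_j$ be the closure of the part on which a given value occurs. We define $\Gamma$ as the union of the sets $H_m(\mathcal A\cap Q_j)$, for $1\le m\le2j$, and their mirror images. It is compact, and it has zero area by Theorem 1(a). The arrivals of almost every ray converge to $\mathcal A$ or its mirror image, so its hits converge to $\Gamma$. This proves (a).

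Under an invariant probability density, the mean distance to $\Gamma$ would be constant in time. By (a) it tends to zero, so the density would be carried by a null set, which is impossible. If the intersection of the images of the open region had positive area, its indicator would be invariant, by the argument used for $1_{\mathcal A}$ in Sec. II C. This proves (b).

Finally, let a closed set $F$ attract a positive area of rays. After mirroring if necessary, the closed set $H_1^{-1}F\subset\overline Q$ attracts a subset of $Q$ of positive area. It has dimension two by Theorem 1(c). Removing the line $x=0$ does not change this, and $H_1$ preserves dimension on the remainder. This proves (c). ∎

## IV. SUMMARY

We have proved that the two-disk map has a chaotic quasiattractor that attracts almost the whole open region, for every gap and all sufficiently large refractive indices. It has zero area and Hausdorff dimension two. Both properties come from unstable curves that the selection rule lays across one another. The crossings cannot be avoided, which removes all the area. They are transversal, which makes the loss slow and keeps the dimension at two.

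The area covered by boxes of side $\varepsilon$ decreases no faster than $|\log\varepsilon|^{-3}$. A quasiattractor of zero area can therefore resemble a fat fractal at finite resolution.

The trapping condition (15) is explicit, but we have not estimated $n_0(D)$. The theorem does not cover the indices $n\le3.3$ or the standard-linear map studied numerically in Ref. [5]. The two-sided $1/k$ law concerns the effective area. For the area of $T^kQ$ itself we have shown convergence to zero and the lower bound $c/k$, and its exact rate remains open.

## APPENDIX: PASSAGE MAPPING AT LARGE REFRACTIVE INDEX

Put $h=1/n$ and $p=1-4bh\xi$, so that $K^{-2}=h/(2b)$. Below, "analytic" means jointly analytic near $h=0$, with the other variables in a fixed bounded range. The function $\psi_+(p)$ is analytic at $p=1$ because $d>2$, and $d\cos\psi_+(1)=b$.

The function $n\theta=\arcsin(hp)/h$ is analytic and equals $1$ at $h=0$. Equation (18) reads $x=\int_0^\xi n\theta\,d\xi$. Hence $\xi/x$ is analytic in $(x,h)$ and equals $1$ at $h=0$.

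*Verification of (H1).* We write $\arcsin p=\pi/2-\arccos p$ in Eq. (19). The quotient $\arccos p/\sqrt{2(1-p)}$ is analytic at $p=1$, with value $1$. Therefore

$$
f=n\,a_1(x,h)+K\sqrt x\;a_2(x,h),
$$

where $a_1,a_2$ are analytic, $a_1(x,0)$ is constant, and $a_2(x,0)=1$. The $x$ derivatives of $na_1$ are $O(1)$, and those of $a_2$ are $O(h)$. Differentiating twice gives (H1).

*Verification of (H2).* The map $J$ is an involution of Jacobian $-1$ by construction. It is determined by

$$
\bar\xi=\frac{d\,[\sin\psi_+(p)-\sin(\psi_+(p)-4\theta u)]}{4bh},\qquad
V=\frac{\arcsin\frac{1+\bar p}{d}-\arcsin\frac{p+\bar p}{d}}{4\theta(\bar p)} .
$$

Both numerators are analytic and vanish at $h=0$. The quotients are thus analytic, and their values at $h=0$ are $u$ and $x$, respectively. Hence $J$ differs from the exchange by $O(h)$ in $C^2$. The same formulas give $X(x,0)=0$ and $V(0,u)=0$.

*Verification of (H3).* Let $\rho(p)=\sqrt{d^2-(1+p)^2}$. On the edge $u=1$ we have $1-\bar p=L(p)$, where

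$$
L(p)=\rho\sin4\theta+(1+p)(1-\cos4\theta)=4h\,p\rho+8h^2p^2(1+p)+O(h^3).
$$

This expansion may be differentiated in $p$. Equation (18) gives

$$
\ell'=-L'(p)\,\frac{\theta(\bar p)}{\theta(p)}=-L'(p)\,[1+O(h)].
$$

At $p=1$ we find $(p\rho)'=(d^2-6)/b$. If $d^2\ne6$, then $|\ell'|$ is bounded below by a positive multiple of $h$.

If $d^2=6$, we use $(p\rho)''=2\rho'+p\rho''<0$, which gives $(p\rho)'\ge0$ for $0\le p\le1$. Then $L'\ge40h^2+O(h^3)$ for $0\le x\le2$. Since $K^4=4b^2/h^2$, (H3) holds in both cases.
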